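\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Mer}{{\mathcal Mer}}
\newcommand{\Rat}{{\mathcal Rat}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Chains and tubes in homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $X=G/H$ be a simply connected homogeneous variety over $\C$ and $Z\subset X$ an irreducible subvariety. If $Z$ lies in a fiber of a nonconstant projection $G/H\to G/K$, then its chains of translates and its small neighborhoods see only a part of $X$. For compact $Z$, Koll\'ar \cite[Thm.2]{Kol13} proved that this is the only obstruction. In all other cases his theorem gives, among other things, the following.
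\begin{itemize}
\item Any two points of $X$ can be joined using at most $2\dim X$ translates of $Z$.
\item Let $D$ be a connected neighborhood of $Z$, or a connected, finite, \'etale cover of one. Then every meromorphic function on $D$ comes from $X$, and $D$ carries the fundamental group of every Zariski open subset of $X$.
\end{itemize}

In \cite[Par.3]{Kol13} he suggested that $\dim X$ translates should be enough, and that a smaller linear function of $\dim X$ might work as well. We prove the first suggestion and disprove the second: the best possible bound is $\codim Z+1$, in every dimension and codimension. For projective $X$ the right order of magnitude turns out to be $\sqrt{\dim X}$. We also remove the compactness of $Z$ and the finiteness of the cover from the extension and fundamental group statements.

\begin{defn}\label{basic.defn}
Throughout, $G$ is a connected algebraic group over $\C$ and $X=G/H$ is simply connected of dimension $n\geq 1$. In particular $H$ is connected. As in \cite{Kol13}, an irreducible subvariety $Z\subset X$ is {\it nondegenerate} if it lies in no fiber of $p_K:G/H\to G/K$, for any closed subgroup $H\subset K\subsetneq G$.

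A {\it $Z$-chain of length $r$} is a sequence of translates $g_1Z,\dots,g_rZ$ such that consecutive ones meet. It {\it connects} the points of $g_1Z$ to the points of $g_rZ$. Repetitions are allowed.

A {\it tube} around $Z$ is a connected Euclidean open set $D\subset X$ that contains $gZ$ for all $g$ in some Euclidean neighborhood of $1\in G$. If $Z$ is compact, then every connected open neighborhood of $Z$ is a tube.

A {\it domain} over a complex manifold $M$ is a locally biholomorphic map $p:\Omega\to M$, where $\Omega$ is a connected Hausdorff manifold. It is {\it locally Stein} if $M$ is covered by open sets whose preimages are Stein.
\end{defn}

\begin{thm}\label{main.thm}
Let $Z\subset X$ be an irreducible subvariety of codimension $c$, not necessarily compact. Then conditions {\rm (1--8)} are equivalent.
\smallskip

\noindent (Chain conditions)
\begin{enumerate}
\item Any two points of $X$ are connected by a $Z$-chain of length $c+1$.
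\item Two general points of $X$ are connected by a $Z$-chain of length $\lceil (c+1)/2\rceil$.
\end{enumerate}
(Extension conditions, for every tube $D$ around $Z$ and every connected covering space $u:\tilde D\to D$, finite or infinite)
\begin{enumerate}\setcounter{enumi}{2}
\item If $u$ factors through a locally Stein domain $p:\Omega\to X$, then $p$ is an isomorphism.
\item $\Mer(\tilde D)=\Mer(X)$.
\item $H^0(\tilde D,u^*F)=H^0(X,F)$ for every reflexive, coherent, analytic sheaf $F$.
\end{enumerate}
(Fundamental group conditions, for every dense Zariski open $X^0\subset X$)
\begin{enumerate}\setcounter{enumi}{5}
\item $\pi_1\bigl(u^{-1}(X^0)\bigr)\to\pi_1(X^0)$ is onto for every $u$ as above.
\item If $f:Z'\to Z$ is a dominant morphism from a smooth, irreducible variety and $g\in G$ is general, then $\pi_1\bigl((g\circ f\circ v)^{-1}(X^0)\bigr)\to \pi_1(X^0)$ is onto for every connected covering space $v:\tilde Z\to Z'$.
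\end{enumerate}
(Geometric condition)
\begin{enumerate}\setcounter{enumi}{7}
\item $Z$ is nondegenerate.
\end{enumerate}
\end{thm}

A point is degenerate, so $c+1\leq \dim X$ in (\ref{main.thm}.1). The next result shows that the two lengths are optimal. Its second part shows that enlarging $G$, or even using all deformations of $Z$, does not lead to a smaller slope.

\begin{thm}\label{sharp.thm}{\ }
\begin{enumerate}
\item For every $0\leq c<n$ there is an $X$ of dimension $n$ and a smooth, compact, nondegenerate $Z\subset X$ of codimension $c$ for which neither of the lengths in {\rm (\ref{main.thm}.1--2)} can be lowered.
\item For every $n\geq 5$ there is an $X$ of dimension $n$, a smooth, compact, nondegenerate curve $Z\subset X$ and two points that cannot be connected by a chain of fewer than $n-2$ deformations of $Z$.
\end{enumerate}
\end{thm}

Here a {\it deformation} of $Z$ is any member of a flat, proper family of subschemes of $X$, over an irreducible base, that has $Z$ as a member.

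Projective homogeneous spaces behave quite differently. Let $\rho(n)$ be the largest integer $r$ with $r(r+1)/2\leq n$; thus $\rho(n)<\sqrt{2n}$.

\begin{thm}\label{proj.thm}
Assume that $X$ is projective and $Z$ is nondegenerate. Let $h$ be the largest Coxeter number of a simple factor of the image of $G$ in $\operatorname{Aut}(X)$.
\begin{enumerate}
\item If $r\geq\lfloor h/2\rfloor$ or $r\geq\max\{\rho(n),15\}$, then two general points are connected by a $Z$-chain of length $r$, and any two points by one of length $2r$.
\item For every $n$ there is such a pair, with $Z$ compact, where general points need length $\rho(n)$. So $\rho(n)$ is the optimal bound for general points if $n\geq120$.
\item The complete flag varieties of $\SL_N$ and $\Sp_{2k}$ contain a nondegenerate $Z\cong\p^1$ and two points that need length at least $h-1$. This number equals $2\lfloor h/2\rfloor$ for $\SL_N$ with $N$ odd, and $2\sqrt n-1$ for $\Sp_{2k}$.
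\end{enumerate}
\end{thm}

\begin{say}[Comments]
The bounds (\ref{main.thm}.1--2) come from the classical dimension count for subgroups generated by irreducible sets \cite[I.2.2]{Bor91}. The gain over \cite{Kol13} is that, once a chain is lifted to $G$, each link splits into two halves and both of them raise the dimension. The example for (\ref{sharp.thm}.1) rests on the classical fact that $s^{d-1}t$ has Waring rank $d$. It is a complex analog of the Wenger graphs, whose diameter was found by Viglione \cite{Vig08}.

The proof of (\ref{main.thm}.3) measures the distance to the boundary along a vector field. This idea is due to Hirschowitz \cite{Hir74, Hir75}. The structure results of \cite{Hir75, GMO13} apply to domains with a continuous plurisubharmonic exhaustion. By \cite[Thm.2.1]{Hir74} these include locally Stein domains with finite fibers and relatively compact image. We make no such assumption.

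For compact $Z$ and finite covers, the algebraic forms of (\ref{main.thm}.4--7) are in \cite{Kol13}. Corollary \ref{compact.cor} shows that all the finiteness and isomorphism conditions of that paper hold on infinite covers too. Lefschetz properties of general families of curves are studied in \cite{Kol14}. The passage to infinite covers in (\ref{main.thm}.6--7) is a small addition, based on a homotopy exact sequence as in \cite[1.5]{Nor83}.
\end{say}

\begin{say}[Each of (\ref{main.thm}.1--7) implies (\ref{main.thm}.8)]
Suppose that $p_K(Z)$ is a point $y$, where $K\neq G$. Since $H$ and $Z$ are connected, we may take $K$ connected. Every $Z$-chain stays in one fiber of $p_K$, so (\ref{main.thm}.1--2) fail.

Choose a Zariski open neighborhood $V\subset G/K$ of $y$ with $\pi_1(V)\neq1$, and a small ball $y\in\Delta\Subset V$. Then $D=p_K^{-1}(\Delta)$ is a locally Stein tube different from $X$. Functions pulled back from $\Delta$ need not extend meromorphically to $X$. Thus (\ref{main.thm}.3--5) fail.

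For $X^0=p_K^{-1}(V)$ the map $\pi_1(X^0)\to\pi_1(V)$ is onto, and it kills all loops in $D$ or in a translate of $Z$. Thus (\ref{main.thm}.6--7) fail. \qed
\end{say}

\subsection*{Open problems}{\ }
\medskip

Let $\ell(n)$ be the smallest length that connects any two points, for every nondegenerate $Z$ in a projective $X$ of dimension $n$. By Theorem \ref{proj.thm}, and by taking products with projective spaces,
$$
2\lfloor\sqrt n\rfloor-1\leq \ell(n)<2\sqrt{2n}\quad\mbox{for } n\geq 120.
$$
We have not determined the constant.

\begin{ques} Is $\ell(n)=2\sqrt n+O(1)$?
\end{ques}

\begin{ques} Can $n-2$ be replaced by $n$ in (\ref{sharp.thm}.2)?
\end{ques}

\section{Chains of translates}

\begin{say}[Lifting chains to $G$]\label{lift.say}
Let $o\in X$ be the base point and $\pi:G\to X$ the map $g\mapsto g\cdot o$. After a translation we may assume that $o\in Z$. Set $Y:=\pi^{-1}(Z)$. Since $\pi$ is smooth with connected fibers, $Y$ is irreducible of codimension $c$. It contains $H$. Put
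$$
A_j:=Y^{-1}\,Y\,Y^{-1}\cdots\quad (j\mbox{ factors}).
$$
These sets are irreducible and constructible, they increase with $j$, and $A_jA_j^{-1}=A_{2j}$.

The points $a\cdot o$ and $b\cdot o$ lie on $gZ$ iff $a,b\in gY$. Such a $g$ exists iff $a^{-1}b\in Y^{-1}Y$. Therefore $a\cdot o$ and $b\cdot o$ are connected by a $Z$-chain of length $r$ iff $a^{-1}b\in A_{2r}$. In particular, general points are so connected iff $A_{2r}$ is dense.

If $A_j$ is dense, then it meets $gA_j$ for every $g\in G$. Hence
$$
\overline{A_j}=G\quad\Longrightarrow\quad A_{2j}=G.
\eqno{(\ref{lift.say}.1)}
$$
\end{say}

\begin{lem}\label{growth.lem}
Let $Z$ be nondegenerate and $A\subsetneq G$ closed and irreducible. Then $\dim AY>\dim A$ and $\dim AY^{-1}>\dim A$.
\end{lem}

Proof. Both products are irreducible and contain $A$. If one of them has the dimension of $A$, then it equals $A$. In this case $Y$ is contained in the closed subgroup $K=\{g: Ag=A\}$, and $K\neq G$ since $A\neq G$. So $H\subset K$ and $Z\subset K/H$, a contradiction. \qed

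\begin{say}[Proof of (\ref{main.thm}.8) $\Rightarrow$ (\ref{main.thm}.1--2)]
The set $A_1$ has codimension $c$. By Lemma \ref{growth.lem}, the codimension of $\overline{A_j}$ drops at each step until it is $0$. So $A_j$ is dense for $j\geq c+1$, which gives (\ref{main.thm}.2). By (\ref{lift.say}.1) we have $A_{2(c+1)}=G$, which is (\ref{main.thm}.1). \qed
\end{say}

\section{Proof of the optimality statements}

\begin{exmp}[Proof of (\ref{sharp.thm}.1)]\label{binary.exmp}
The case $c=0$ is trivial, so let $d:=c\geq 1$. Let $V_d$ be the space of forms of degree $d$ in $s,t$. Write $\ell$ for a linear form and set
$$
X_d:=\bigl\{([\ell],\bar v): [\ell]\in\p^1,\ \bar v\in V_d/\C\ell^d\bigr\}.
$$
This is a vector bundle of rank $d$ over $\p^1$, hence simply connected. The group $\SL_2\ltimes V_d$ acts transitively on it. The translates of the zero section are the curves
$$
Z_v:=\bigl\{([\ell],\ v\bmod \C\ell^d)\bigr\}\cong\p^1,\qquad v\in V_d.
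$$
Note that $Z_v$ meets $Z_{v'}$ iff $v'-v$ is the $d$-th power of a linear form, possibly zero. These powers span $V_d$. So chains connect all points and $Z_0$ is nondegenerate.

Consider the points
$$
x=([s],\ 0)\quad\mbox{and}\quad y=([s],\ s^{d-1}t).
$$
If $Z_{v_1},\dots,Z_{v_r}$ connects $x$ to $y$, then adding up the differences $v_{i+1}-v_i$ gives
$$
s^{d-1}t=\alpha s^d+\ell_1^d+\cdots+\ell_{r-1}^d
$$
for some $\alpha\in\C$. Apply $\partial/\partial t$. This expresses $s^{d-1}$ as a linear combination of those $\ell_i^{d-1}$ for which $\ell_i\notin\C s$. By Vandermonde's determinant, the $(d-1)$-st powers of at most $d$ pairwise nonproportional linear forms are linearly independent. Therefore $r\geq d+1$.

For a chain of length $r$ starting at $x$, the form $v_r=\alpha s^d+\sum_{i<r}\ell_i^d$ depends on $2r-1$ parameters. So the end points form a set of dimension $\leq 2r$, and reaching a general point requires $2r\geq d+1$.

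This settles the case $n=c+1$. For larger $n$, multiply both $X_d$ and $Z_0$ by $\p^{n-c-1}$. \qed
\end{exmp}

For $d\geq2$ the curve $Z_0$ has deformations that are not translates. Next we exclude these, at the cost of two more dimensions.

\begin{exmp}[Proof of (\ref{sharp.thm}.2)]
Set $d:=n-3\geq2$ and $E:=V_d\oplus\C$. Let $S$ be the surface of those lines in $E$ that are spanned by a vector $(\ell^d,\lambda)$ with $\ell\neq0$. It is the total space of $\OO_{\p^1}(d)$, and $\OO_S(1)$ is the pull-back of $\OO_{\p^1}(d)$. Let $\phi\in V_d^*$ act on $E$ by $(v,\lambda)\mapsto(v,\lambda+\phi(v))$. Then $G_0:=\SL_2\ltimes V_d^*$ acts linearly on $E$ and transitively on $S$.

Let $X$ be the total space of
$$
Q:=(E\otimes\OO_S)/\OO_S(-1).
$$
It is simply connected of dimension $d+3$, and homogeneous under $G:=G_0\ltimes E$. Each $e\in E$ gives a section $S_e\subset X$. The projection $E\to V_d$ induces a surjection $q:X\to X_d$ that maps each $S_e$ onto some $Z_v$.

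Write $R_j:=H^0(\p^1,\OO(j))$ and choose $f\in R_{2d}$ with simple zeros. Let $Z\subset S=S_0$ be the smooth double cover of $\p^1$ given by $\lambda^2=f$. Its translates $(\lambda-\phi)^2=f$ cover $S_0$, and each of them meets $Z$ over the zeros of $\phi\in V_d^*=R_d$. Further, $S_e$ meets $S_{e'}$ if $e-e'$ spans a line belonging to $S$, and such vectors generate $E$. So $Z$-chains connect all points of $X$, and $Z$ is nondegenerate.
\medskip

{\it Claim.} For every deformation $C$ of $Z$ there is a $v\in V_d$ with $q(C)\subset Z_v$.
\medskip

First we check that $H^0(Z,Q)=E$. By the sequence defining $Q$ and Serre duality, this amounts to the surjectivity of
$$
E^*\otimes H^0(Z,K_Z)\to H^0\bigl(Z,K_Z\otimes\OO_S(1)\bigr).
$$
Since $K_Z$ is the pull-back of $\OO_{\p^1}(d-2)$, this is the multiplication map
$$
(R_d\oplus\C\lambda)\otimes R_{d-2}\to R_{2d-2}\oplus\lambda R_{d-2},
$$
which is onto.

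Now let $\{C_b:b\in T\}$ be a flat, proper family containing $Z$, with $T$ irreducible. Every $C_b$ has degree 2 over $\p^1$, so it surjects onto $\p^1$. For general $b$ the curve $C_b$ is smooth and connected, hence $E$ injects into $H^0(C_b,Q)$. By semicontinuity the two spaces are equal. Thus the tautological section of the pull-back of $Q$ to $X$ agrees on $C_b$ with some $e\in E$. This says that $C_b\subset S_e$, and proves the Claim for general $b$.

To reach every $b$, consider the pairs $(b,[v:\mu])\in T\times\p(V_d\oplus\C)$ such that
$$
\mu\bar v'=v \bmod\C\ell^d\quad\mbox{for all}\quad([\ell],\bar v')\in q(C_b).
$$
They form a closed set, since flat maps are open. Its image in $T$ is closed and dense, hence equals $T$. If $\mu=0$, then $v\in\C\ell^d$ for every $\ell\neq0$, so $v=0$, which is impossible. Therefore $q(C_b)\subset Z_{v/\mu}$, proving the Claim.

Choose points of $X$ lying over $x,y\in X_d$. By the Claim, a chain of $r$ deformations between them gives a $Z_0$-chain of length $r$ from $x$ to $y$. So $r\geq d+1=n-2$ by Example \ref{binary.exmp}. \qed
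\end{exmp}

\section{Chains in projective homogeneous spaces}

\begin{say}[Reduction to the Weyl group]\label{weyl.say}
Let $X$ be projective and $Z$ nondegenerate. Replace $G$ by its image in $\operatorname{Aut}(X)$. Then $G$ is semisimple and $H=P$ is a parabolic subgroup containing no simple factor. Fix a maximal torus in a Borel subgroup $B\subset P$. Let $W\supset W_P$ be the Weyl groups, $w_0\in W$ the longest element and $\leq$ the Bruhat order. We use the subword description of $\leq$, and that $\leq$ is preserved by inversion and reversed by multiplication with $w_0$ \cite[Chap.2]{BB05}.

The set $\overline{A_{2r}}$ is irreducible. It is stable under inversion and under multiplication by $P$ on either side. Hence it equals $\overline{Bw_rB}$ for some $w_r=w_r^{-1}\in W$. Write $w:=w_1$ and $\Sigma:=\{\sigma\in W:\sigma\leq w\}$. We have the following.
\begin{enumerate}
\item Every simple reflection is in $\Sigma$, since $Y$ lies in no proper parabolic subgroup.
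\item $W_P\Sigma W_P=\Sigma$.
\item Every element of the product set $\Sigma^rW_P$ is $\leq w_r$.
\end{enumerate}
By Paragraph \ref{lift.say}, (\ref{proj.thm}.1) follows once we show that $w_r=w_0$. This can be checked in each irreducible factor of $W$, and (1--3) pass to the factors. So in the next two lemmas we assume that $G$ is simple.

Color the Dynkin diagram by $+$ and $-$ so that adjacent nodes have different signs. Let $c_+$ and $c_-$ be the products of the commuting simple reflections of each sign. By \cite[V.6, Exercise 2]{Bou68},
$$
w_0=c_+c_-c_+\cdots=c_-c_+c_-\cdots\quad(h\mbox{ factors each}).
\eqno{(\ref{weyl.say}.4)}
$$
\end{say}

\begin{lem}\label{cox.lem}
Both $c_+c_-$ and $c_-c_+$ are in $\Sigma$, and $w_r=w_0$ for $r=\lfloor h/2\rfloor$.
\end{lem}

Proof. Fix a reduced word for $w$. Let $s,t$ be adjacent simple reflections, of signs $+$ and $-$ respectively. Both occur in the word, so $st\leq w$ or $ts\leq w$. Since $w=w^{-1}$, both inequalities hold. Thus the first $s$ comes before the last $t$.

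Keep the first occurrence of each $+$ reflection and the last occurrence of each $-$ reflection. Up to commutations, the resulting subword is $c_+c_-$. So $c_+c_-\leq w$, and by inversion $c_-c_+\leq w$.

If $h=2r$, then $w_0\in\Sigma^r$ by (\ref{weyl.say}.4). If $h=2r+1$, then $w_0c_+$ and $w_0c_-$ are in $\Sigma^r$. Hence $w_0w_r\leq c_+$ and $w_0w_r\leq c_-$, which forces $w_0w_r=1$. \qed

\begin{lem}\label{classical.lem}
If $G$ is of classical type, then $w_r=w_0$ for some $r$ with $r(r+1)\leq 2n$.
\end{lem}

Proof. {\it Types $B_m$, $C_m$, $D_m$.} Here $W$ acts by signed permutations of $e_1,\dots,e_m$, and $s_i$ is the transposition $(i,i+1)$ for $i<m$. Let $k$ be the largest index with $s_k\notin W_P$.

If $k=m$ in type $B$ or $C$, then $2n\geq m(m+1)$ and $h/2=m$. If $k\geq m-1$ in type $D$, then $2n\geq m(m-1)$ and $h/2=m-1$. In these cases Lemma \ref{cox.lem} applies.

Otherwise $X$ maps onto the Grassmannian of isotropic $k$-planes. The latter has dimension $2k(m-k)+k(k\pm1)/2$, with the minus sign in type $D$. Hence
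$$
2n\geq k(k+5)\geq(k+1)(k+2),
$$
and it is enough to show that $r=k+1$ works.

Delete $s_{k+1},\dots,s_m$ from $c_+c_-$. The result $\gamma$ is in $W_Pc_+c_-W_P\subset\Sigma$, and it permutes $e_1,\dots,e_{k+1}$ in a single cycle. Let $\epsilon\in W_P$ change the sign of $e_{k+1}$, and in type $D$ also the sign of $e_m$. Then $\gamma\epsilon\in\Sigma$, and $(\gamma\epsilon)^{k+1}$ sends $e_i$ to $-e_i$ for $i\leq k$. So does $w_0$. The common stabilizer of $e_1,\dots,e_k$ lies in $W_P$, thus $w_0\in\Sigma^{k+1}W_P$.
\smallskip

{\it Type $A_{N-1}$.} Here $W$ permutes $\{1,\dots,N\}$, and $W_P$ is the stabilizer of consecutive blocks of sizes $b_i$. Let the largest block have size $N-k$. Then
$$
2n=N^2-\textstyle\sum b_i^2\geq Nk\quad\mbox{and}\quad n\geq k(N-k).
$$
If $k=1$, then $W_P$ has only two double cosets, so $\Sigma=W$ and $r=1$ works. If $4k\geq N+2$, then $r=\lfloor N/2\rfloor$ works by Lemma \ref{cox.lem}, since $r(r+1)\leq N(N+2)/4\leq Nk$.

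We are left with $k\geq2$ and $N\geq4k-1\geq 2k+3$. Then
$$
2n\geq2k(3k-1)\geq(k+2)(k+3),
$$
and it is enough to show that $r=k+2$ works. The largest block contains the interval $[k+1,N-k]$, so $W_P$ contains all permutations of this interval. Set
$$
I:=[1,k+1]\cup[N-k,N],
$$
and add $k+2$ to $I$ if $N$ is odd. Then $|I|\leq2k+3$ and $|I|\equiv N\bmod 2$.

The symmetric group of $I$ is a Coxeter group, generated by the transpositions of neighbors in $I$. Define $c'_\pm$ for it, giving $(1,2)$ the same sign as in $W$. Its generators are $s_1,\dots,s_k$, $s_{N-k},\dots,s_{N-1}$ and one or two elements of $W_P$. By the parity of $|I|$, all these $s_i$ keep their signs. Hence $c'_+\in W_Pc_+$ and $c'_-\in c_-W_P$, so $c'_+$ and $c'_+c'_-$ are in $\Sigma$.

By (\ref{weyl.say}.4) for this smaller group, the order reversing permutation of $I$ is in $\Sigma^{k+2}$. It agrees with $w_0$ outside $[k+1,N-k]$. Therefore $w_0\in\Sigma^{k+2}W_P$. \qed

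\begin{say}[Proof of Theorem \ref{proj.thm}]
The exceptional groups have $h\leq30$. Thus Lemmas \ref{cox.lem} and \ref{classical.lem} prove (\ref{proj.thm}.1).

For (\ref{proj.thm}.2), set $r=\rho(n)$ and take a line $Z$ in the variety of Lagrangian subspaces of $\C^{2r}$. This variety has dimension $r(r+1)/2$, and $Z$ is nondegenerate since $P$ is maximal. Two Lagrangians on a translate of $Z$ intersect in dimension $\geq r-1$, while two general ones are transversal. So length $r$ is needed. To get dimension $n$, multiply both varieties by a projective space.

For (\ref{proj.thm}.3), let $G=\SL_N$ or $G=\Sp_N$. In the second case $N=2k$ and the form pairs $e_i$ with $e_{N+1-i}$. In both cases $h=N$. Let $x$ be the flag $F_i=\langle e_1,\dots,e_i\rangle$, and $Z\cong\p^1$ its orbit under the $\SL_2$ that acts on $\langle e_1,e_N\rangle$. None of $F_1,\dots,F_{N-1}$ is constant along $Z$, so $Z$ is nondegenerate.

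Any point of $Z$ is carried to any other one by a unipotent $g\in\SL_2$, and then $\rank(g-1)\leq1$ on $\C^N$. Hence a chain of length $r$ from $x$ to $y$ yields a $g\in G$ with
$$
g\cdot x=y\quad\mbox{and}\quad\rank(g-1)\leq r.
$$
Let $\gamma$ be the cycle $(1,2,\dots,N)$ for $\SL_N$ and $(1,\dots,k,2k,2k-1,\dots,k+1)$ for $\Sp_{2k}$. Let $y$ be the flag $F'_i=\langle e_{\gamma(1)},\dots,e_{\gamma(i)}\rangle$. In the second case $\gamma$ commutes with $i\mapsto N+1-i$, so $y\in X$.

Suppose that $g\cdot x=y$ and $g$ fixes $v\in F_i\setminus F_{i-1}$. Then also $v\in F'_i\setminus F'_{i-1}$, so both $e_i$ and $e_{\gamma(i)}$ appear in $v$. This gives $\gamma(i)\leq i$ and $\gamma^{-1}(i)\leq i$, which happens only for $i=N$. So $g$ fixes no nonzero vector of $F_{N-1}$. Therefore $r\geq\rank(g-1)\geq N-1$. Finally, $n=k^2$ for $\Sp_{2k}$. \qed
\end{say}

\section{Meromorphic and holomorphic sections on tubes}

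\begin{say}[Classical results on the Levi problem]\label{levi.say}
We allow a plurisubharmonic function to be identically $-\infty$. The following facts are due to Hartogs, E.~E.~Levi, Cartan--Thullen, Oka and Docquier--Grauert; see \cite{DG60, JP00}.
\begin{enumerate}
\item A locally Stein domain over a Stein manifold is Stein.
\item Let $\Omega$ be a Stein domain over $\C^m$. Let $\delta(\omega)\in(0,\infty]$ be the radius of the largest disc, parallel to the last coordinate axis, that lifts to $\Omega$ with center $\omega$. Then $-\log\delta$ is plurisubharmonic.
\item Over a ball, the connected components of the \'etal\'e space of $\OO^{\oplus a}$, and of the sheaf of meromorphic functions, are Stein.
\end{enumerate}
\end{say}

\begin{say}[Proof of (\ref{main.thm}.8) $\Rightarrow$ (\ref{main.thm}.3)]
Write $u=p\circ j$ with $j:\tilde D\to\Omega$ continuous, hence locally biholomorphic. Fix $\xi\in\operatorname{Lie}(G)$. For $\omega\in\Omega$, let $R(\omega)\in(0,\infty]$ be the largest radius such that
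$$
t\mapsto\exp(t\xi)\cdot p(\omega),\qquad|t|<R(\omega),
$$
lifts to $\Omega$ with value $\omega$ at $t=0$. Set $\psi:=-\log R$. The main point is to show that $R\equiv\infty$.
\smallskip

{\it Step 1: $\psi$ is plurisubharmonic.} Take a coordinate ball $V\subset\Omega$ and pull back $p$ by the map
$$
V\times\C\to X,\qquad(\omega,t)\mapsto\exp(t\xi)\cdot p(\omega).
$$
The components of the pull-back are locally Stein over $V\times\C$. Indeed, if a ball $\Delta$ maps into an open set $M$ with $p^{-1}(M)$ Stein, then its preimage is a closed submanifold of $\Delta\times p^{-1}(M)$. So these components are Stein by (\ref{levi.say}.1). Since $R(\omega)$ is the value of $\delta$ at $((\omega,0),\omega)$, the assertion follows from (\ref{levi.say}.2).
\smallskip

{\it Step 2: Comparing all sheets.} Since $D$ is a tube, there is an open neighborhood $1\in U\subset G$ and an $\eta>0$ such that $\exp(t\xi)UZ\subset D$ for $|t|<\eta$. On the open set $UZ$ define
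$$
\phi(x):=\sup\bigl\{\psi(j(\tilde x)):u(\tilde x)=x\bigr\}.
$$
Discs in $D$ lift to every sheet of $\tilde D$, hence $\phi\leq-\log\eta$. Locally, $\phi$ is a supremum of plurisubharmonic functions. So its upper semicontinuous regularization $\phi^*\geq\phi$ is plurisubharmonic and bounded above.

It follows that $\phi^*$ is constant on $gZ$ for each $g\in U$. To see this, pull it back to a resolution of $gZ$. Being bounded above, it extends plurisubharmonically to a smooth compactification, where the maximum principle applies.
\smallskip

{\it Step 3: $\phi^*$ is constant on a nonempty open set $O$.} By (\ref{main.thm}.2), for some $r$ the map
$$
Y^{2r}\to X,\qquad(y_1,\dots,y_{2r})\mapsto y_1^{-1}y_2\cdots y_{2r-1}^{-1}y_{2r}\cdot o
$$
is dominant. Since $Y^{2r}$ is irreducible, the map is a submersion on a Euclidean dense open set. So the image of any neighborhood of $(1,\dots,1)$ has nonempty interior.

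The image point is connected to $o$ by the translates $g_iZ$, where
$$
g_i=y_1^{-1}y_2\cdots y_{2i-1}^{-1}.
$$
If all the $y_k$ are close to $1$, then all the $g_i$ are in $U$. By Step 2, $\phi^*$ then takes the value $\phi^*(o)$ at the image point.
\smallskip

{\it Step 4: The constant is $-\infty$.} Suppose that it is $-\log R_0$ with $R_0<\infty$. Then $R\geq R_0$ on $j(u^{-1}(O))$. Choose a nonempty open $O'\subset O$ and $0<\epsilon<R_0$ such that $\exp(s\xi)O'\subset O$ for $|s|<\epsilon$.

Let $x\in O'$ and $u(\tilde x)=x$. Lift the disc $s\mapsto\exp(s\xi)x$, $|s|<\epsilon$, to a disc $\gamma$ in $\tilde D$ centered at $\tilde x$. For each such $s$, the orbit $t\mapsto\exp(t\xi)x$ has a lift to $\Omega$ over $|t-s|<R_0$ with value $j\gamma(s)$ at $s$. By the uniqueness of lifts, it agrees with $j\gamma$ wherever both are defined, in particular at $0$. So any two of these lifts agree on their common domain, which is convex and contains $0$. They glue to a lift over $|t|<R_0+\epsilon$.

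This holds on every sheet, so $\phi\leq-\log(R_0+\epsilon)$ on $O'$. The same inequality follows for $\phi^*$, a contradiction.
\smallskip

{\it Step 5: Conclusion.} We have shown that $\psi=-\infty$ on the open set $j(u^{-1}(O))$. By Step 1 and the connectedness of $\Omega$, it follows that $\psi\equiv-\infty$. Thus every $\xi\in\operatorname{Lie}(G)$ lifts to a complete holomorphic vector field on $\Omega$.

Given $x\in X$, choose $\xi_1,\dots,\xi_n$ such that
$$
(t_1,\dots,t_n)\mapsto\exp(t_1\xi_1)\cdots\exp(t_n\xi_n)\cdot x
$$
maps a small polydisc biholomorphically onto a neighborhood $M$ of $x$. The lifted flows give a section of $p$ over $M$ through each point of $p^{-1}(x)$. Running the flows backwards shows that every point of $p^{-1}(M)$ lies on exactly one of these sections. So $p$ is a covering map. As $X$ is simply connected, $p$ is an isomorphism. \qed
\end{say}

\begin{say}[Proof of (\ref{main.thm}.3) $\Rightarrow$ (\ref{main.thm}.4--5)]
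Let $F$ be either a reflexive, coherent sheaf or the sheaf of meromorphic functions. A reflexive sheaf is locally the kernel of a map $\OO^{\oplus a}\to\OO^{\oplus b}$. By the identity theorem, its \'etal\'e space is then locally a union of components of that of $\OO^{\oplus a}$. So in both cases (\ref{levi.say}.3) shows that the components of the \'etal\'e space of $F$ are locally Stein domains over $X$.

Since $u$ is a local isomorphism, the germs of a section $\sigma$ over $\tilde D$ define a continuous map from $\tilde D$ to one such component $\Omega$. By (\ref{main.thm}.3), $\Omega\to X$ is an isomorphism. Its inverse is the unique global section of $F$ that pulls back to $\sigma$. \qed
\end{say}

\begin{cor}\label{compact.cor}
Let $Z$ be compact and nondegenerate, and $u:\tilde D\to D$ any connected covering space of a connected neighborhood of $Z$.
\begin{enumerate}
\item $\Mer(\tilde D)=\Rat(X)$. For a reflexive, coherent, algebraic sheaf $F$, every holomorphic section of $u^*F$ comes from an algebraic section on $X$.
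\item $h^0(\tilde D,L^m)$ is finite and is $O(m^n)$ for every line bundle $L$ on $\tilde D$.
\item $h^0(\tilde D,F)<\infty$ for every torsion free, coherent sheaf $F$ on $\tilde D$.
\end{enumerate}
\end{cor}

Proof. By \cite[Thm.2]{Kol13}, these statements hold for a small neighborhood of $Z$, and $Z$ meets every prime divisor of $X$. In particular, meromorphic functions on $X$ are rational and holomorphic sections of $F$ on $X$ are algebraic. So (1) follows from (\ref{main.thm}.4--5).

For (2) we may assume that some $L^a$, $a>0$, has a nonzero section $\sigma$, with divisor $E$. If $H^0(L^m)\neq0$, then multiplication by the $(a-1)$-st power of a nonzero element embeds it into $H^0(L^{am})$. Dividing by $\sigma^m$ and using (1), we identify the latter with the space of those $f\in\Rat(X)$ for which $u^*f$ has polar divisor $\leq mE$.

Fix a compact $K\subset\tilde D$ with $u(K)\supset Z$. Only finitely many components $E_i$ of $E$ meet $K$. Let $e$ bound their multiplicities, and let $B_0$ be the sum of the finitely many prime divisors of $X$ that contain some $u(E_i)$. If $f$ has a pole along a prime divisor $B$, then $B$ meets $Z$. So some component of $u^{-1}(B)$ meets $K$ and is one of the $E_i$. Therefore $f\in H^0(X,\OO_X(meB_0))$. This space has finite dimension $O(m^n)$, as one sees by restricting to a small neighborhood of $Z$.

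For (3) we may assume that $F$ has a nonzero section. This generates a rank 1 subsheaf, whose saturation embeds into a line bundle and has torsion free quotient. We conclude by (2) and induction on the rank. \qed

\section{Lefschetz--type properties for infinite covers}

First note that (\ref{main.thm}.7) implies (\ref{main.thm}.6). Indeed, let $Z'$ be the smooth locus of $Z$ and choose a general $g$ with $gZ\subset D$. Let $\tilde Z$ be a component of the pull-back of $\tilde D$ by $g:Z'\to D$. Then $\tilde Z\to X$ factors through $u$.

\begin{say}[Proof of (\ref{main.thm}.8) $\Rightarrow$ (\ref{main.thm}.7)]
The map
$$
m:G\times Z'\to X,\qquad m(g,z)=g\cdot f(z)
$$
is $G$-equivariant, hence a smooth fiber bundle. Its fiber is a principal $H$-bundle over $Z'$, so it is irreducible. Thus $\pi_1\bigl(m^{-1}(X^0)\bigr)\to\pi_1(X^0)$ is onto.

Over a dense Zariski open $G^0\subset G$, the projection $m^{-1}(X^0)\to G$ is a topological fiber bundle $M^0\to G^0$ \cite[p.43]{GM88}. Its fibers $Z'_g:=(g\circ f)^{-1}(X^0)$ are dense Zariski open subsets of $Z'$. As $M^0$ is Zariski open in the smooth, irreducible variety $m^{-1}(X^0)$, the map $\pi_1(M^0)\to\pi_1(X^0)$ is still onto. For $g\in G^0$ set
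$$
N_g:=\ker\bigl[\pi_1(Z'_g)\to\pi_1(Z')\bigr].
$$
By the homotopy sequence of $M^0\to G^0$, the image of $N_g$ in $\pi_1(M^0)$ is the kernel of $\pi_1(M^0)\to\pi_1(G^0)\times\pi_1(Z')$. Hence the image $\Gamma$ of $N_g$ in $\pi_1(X^0)$ is a normal subgroup.

Since $X$ is simply connected, $\pi_1(X^0)$ is normally generated by small loops around the divisorial components $B$ of $X\setminus X^0$. We show that $\Gamma$ contains such a loop for each $B$.

The preimage $m^{-1}(B)$ is an irreducible divisor. If it does not dominate $G$, then it equals $A\times Z'$ for an irreducible divisor $A\subset G$. Then $A\cdot Z\subset B$, so $AY\subset\pi^{-1}(B)$, contrary to Lemma \ref{growth.lem}. Thus $m^{-1}(B)$ dominates $G$. By generic smoothness, for general $g$ the map $g\circ f$ meets $B$ transversally at some smooth point of $X\setminus X^0$. The boundary of a small transversal disc in $Z'$ gives an element of $N_g$ that maps to a small loop around $B$. Therefore $\Gamma=\pi_1(X^0)$.

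Finally, loops in $N_g$ are contractible in $Z'$, so they lift to loops in every covering space $\tilde Z\to Z'$. This proves (\ref{main.thm}.7), and with it Theorem \ref{main.thm}. \qed
\end{say}

\end{document}
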